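\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\VF}{\mathbf{VF}}
\newcommand{\RF}{\mathbf k}
\newcommand{\VG}{\mathbf\Gamma}
\newcommand{\ACVF}{\mathrm{ACVF}}
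\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\PCF}{p\mathrm{CF}}
\newcommand{\lr}{\mathsf r}
\newcommand{\lz}{0^+}
\newcommand{\li}{{+\infty}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\sig}{sig}

\title{Normal bases and strict pro-definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cubides Kovacsics, Hils and Ye on the strict pro-definability of spaces of definable types in algebraically closed, real closed and $p$-adically closed valued fields. These spaces include the model-theoretic counterparts of Huber's analytification, the real analytification, the Zariski--Riemann space and the $p$-adic spectrum. We describe each finite part of a definable type by a matrix and a word in three letters, and we write down a formula saying which matrices occur. The three theories are treated together, without pairs, domination or elimination of imaginaries.
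\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

E.~Hrushovski and F.~Loeser \cite{HL} study the topology of Berkovich spaces through the stable completion $\widehat V$ of a variety $V$, a space of definable types in algebraically closed valued fields. One of their basic results is that $\widehat V$ is \emph{strict pro-definable}, that is, an inverse limit of definable sets along surjections. Concretely, for each formula $\varphi$ there is a definable family of sets whose members are exactly the $\varphi$-definitions of the points of $\widehat V$.

Does the same hold for the spaces of types that stand for adic spaces and for their real and $p$-adic relatives? P.~Cubides Kovacsics and J.~Ye \cite{CY} proved that they are pro-definable, and strictness was then established by Cubides Kovacsics, M.~Hils and Ye \cite{CHY}. The proof in \cite{CHY} develops a general theory of beautiful pairs, extending work of B.~Poizat \cite{Poizat}. It identifies these pairs for the value group and the residue field, passes to the valued field by domination theorems, and obtains strictness from quantifier elimination for pairs. The theorem and its method have since been applied in \cite{DL,CVY}. For the theory of $\Q_p$, a second proof was given by P.~And\'ujar Guerrero and W.~Johnson \cite[Appendix]{AJ}.

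We give one direct proof for all these spaces. It starts from separated bases, which have been used to study definable types since the work of F.~Delon \cite{Delon}. It relies only on classical facts about valued fields, recalled below, and assumes no result of \cite{CHY,CY,HL,AJ}.

\subsection{Summary of main results and new concepts}

Our aim is the following theorem of \cite{CHY}.

\begin{maintheorem}
The following spaces are strict pro-definable:
\begin{enumerate}[label=(\arabic*)]
\item in $\ACVF$, the bounded definable types on a variety (Huber's analytification);
\item in $\RCVF$, the definable types orthogonal to the value group on a semi-algebraic set (the real analytification);
\item in $\ACVF$, all definable types on a variety (the Zariski--Riemann space);
\item in $\PCF$, all definable types on a variety (the $p$-adic spectrum).
\end{enumerate}
\end{maintheorem}

The parentheses name the geometric space of which each is the counterpart; see \cite[Section~7.4]{CHY}.

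A definable type over a model $K$ may add a new residue, an infinitesimal value or an infinite value. We label these possibilities $\lr$, $\lz$ and $\li$. For a set $S$ of labels, $\cF^S$ is the class of definable types that add only what $S$ permits. Each space above is the set $\cF^S_X$ of such types on some definable set $X$.

Given a word $\sigma$ in the labels, a tuple $b$ is \emph{$\sigma$-normal} if, roughly, each ratio $b_{i+1}/b_i$ is of the kind $\sigma_i$ (Definition~\ref{def:normal}). The word then determines the valuations, signs and power classes of $K$-linear combinations of $b$, to the extent that formulas over $K$ can see them. The proof rests on two statements.

\begin{theoremA}[Later Theorem~\ref{thm:basis}]
If $w$ is a non-zero tuple of field elements with $\tp(w/K)\in\cF^S$, then its $K$-span has a $\sigma$-normal basis for some word $\sigma$ in $S$.
\end{theoremA}

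\begin{theoremB}[Later Theorem~\ref{thm:points}]
Let $\sigma$ be a word in $S$. Whether a $K$-definable set contains a $\sigma$-normal tuple over $K$ is a definable condition on its parameters. If it contains one, it contains one whose type is in $\cF^S$.
\end{theoremB}

Let $\mu(a)$ list the monomials of degree at most $d$ in a tuple $a$. By Theorem~A we may write $\mu(a)=Rb$, with $R$ a matrix over $K$ and $b$ normal. The matrix and the word determine the type of $a$ in degree at most $d$, and Theorem~B says that the matrices which occur form a definable set. This proves the Main Theorem. A lifting argument then gives the general form below, which contains \cite[Theorems~7.4.3, 7.4.6 and~7.4.8]{CHY}.

\begin{theoremC}[Later Theorem~\ref{thm:all}]
In $\ACVF$, $\RCVF$ and $\PCF$, the space $\cF^S_X$ is strict pro-definable for every $S$ and every definable set $X$ in the valued field, residue field and value group sorts. In $\ACVF$, if $\lr\in S$, this holds for every interpretable set $X$.
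\end{theoremC}

\subsection*{Structure of the paper}
Section~\ref{sec:types} recalls the classical facts and defines the classes $\cF^S$. Theorems~A and~B are proved in Section~\ref{sec:normal}. The Main Theorem is deduced in Section~\ref{sec:field} and Theorem~C in Section~\ref{sec:sorts}. Section~\ref{sec:final} records the origin of the ideas we borrow.

\section{Definable types in valued fields}\label{sec:types}

\subsection{Preliminaries and notation}

Let $T$ be one of the following:
\begin{itemize}
\item a completion of the theory $\ACVF$ of algebraically closed non-trivially valued fields;
\item the theory $\RCVF$ of real closed fields with a non-trivial convex valuation;
\item the theory $\PCF$ of a finite extension of $\Q_p$, with constants for an $\mathbb F_p$-basis of $\OO/p\OO$.
\end{itemize}
The valued field, residue field and value group are denoted by $\VF$, $\RF$ and $\VG$. We work in a monster model $\cU$, allow imaginaries, and compute $\dcl$ and $\acl$ in $T^{\mathrm{eq}}$. A \emph{model} is a small elementary substructure of $\cU$, and $K$ and $L$ always denote models. For a set $A$, put $\RF(A)=\RF\cap\dcl(A)$ and $\VG(A)=\VG\cap\dcl(A)$.

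Let $P_n$ be the group of non-zero $n$th powers in $\VF$. It is all of $\VF^\times$ in $\ACVF$, and for even $n$ it is the set of positive elements in $\RCVF$. In all three theories it has finite index in $\VF^\times$, so each of its cosets meets every model.

A type $\tp(b/A)$ is \emph{definable} if for each formula $\varphi(x,y)$ some formula over $A$, called a \emph{$\varphi$-definition}, agrees with $\varphi(b,y)$ on tuples from $A$. Every sort is a definable quotient of a subset of a power of $\VF$. Hence over a model we may, and will, take the variables $y$ in $\VF$.

\begin{fact}[\cite{Rob,CDi,Mac,PR}; for (3) see also \cite{HHM1,Mellor}]\label{fact:qe}\
\begin{enumerate}[label=(\arabic*)]
\item Every formula with variables in $\VF$ is equivalent to a Boolean combination of formulas $v(f)\leqslant v(g)$ and $P_n(f)$, where $f$ and $g$ are polynomials over the ring generated by the constants.
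\item For a tuple $a$ from $\VF$, the relative algebraic closure $K\langle a\rangle$ of $K(a)$ in $\cU$ is a model. A maximal immediate extension of $K$ is an elementary extension.
\item In $\ACVF$ and $\RCVF$ the sort $\VG$ is o-minimal. In $\RCVF$ so is $\RF$. In $\ACVF$ the sort $\RF$ is a stably embedded pure algebraically closed field.
\end{enumerate}
\end{fact}

A linearly independent tuple $b$ is \emph{separated} over $K$ if $v(\sum c_ib_i)=\min_i v(c_ib_i)$ for all $c_i\in K$.

\begin{fact}\label{fact:val}\
\begin{enumerate}[label=(\arabic*)]
\item \textup{(Baur \cite{Baur}.)} Over a maximal valued field, every finite-dimensional subspace of a valued field extension has a separated basis.
\item \textup{(\cite[VI, \S10.3]{Bou}.)} Let $E$ be a valued field. In an extension, let $s$ be a tuple of units whose residues are algebraically independent over the residue field of $E$, and let $t$ be a tuple whose values are $\Q$-linearly independent modulo the value group of $E$. Then, in multi-index notation and for $f_{ij}\in E$,
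\[
v\Big(\sum f_{ij}s^it^j\Big)=\min_{i,j}\big(v(f_{ij})+j\cdot v(t)\big).
\]
The value group and residue field of $E(s,t)$ are generated over those of $E$ by $v(t)$ and $\res(s)$ respectively.
\end{enumerate}
\end{fact}

An element of $\VG$ is \emph{infinite} over $K$ if it is greater than all of $\VG(K)$. It is \emph{infinitesimal} if it is non-zero and its absolute value is less than every positive element of $\VG(K)$. In $\RCVF$ we define infinitesimal elements of $\RF$ in the same way.

\begin{remark}\label{rem:st}
Suppose that $\gamma$ lies in the convex hull of $\VG(K)$ and that $\tp(\gamma/K)$ is definable. Then the elements of $\VG(K)$ that are at most $\gamma$ form a definable set. This set has a supremum $\delta$ in $\VG(K)$, by o-minimality or, in $\PCF$, by transfer from $\Z$. So $\gamma-\delta$ is zero or infinitesimal. The same argument applies to $\RF$ in $\RCVF$.
\end{remark}

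\subsection{Signatures}

The set of \emph{labels} is $\Lambda=\{\lr,\lz,\li\}$ in $\ACVF$ and $\RCVF$. In $\PCF$, where there are no new residues and no infinitesimal values, it is $\Lambda=\{\li\}$. From now on $S$ is a subset of $\Lambda$.

\begin{definition}
Let $A\supseteq K$. The \emph{signature} $\sig(A/K)$ is the set of labels that contains
\begin{itemize}
\item $\lr$ if and only if $\RF(A)\neq\RF(K)$;
\item $\lz$ if and only if $\VG(A)$ has an element infinitesimal over $K$;
\item $\li$ if and only if $\VG(A)$ has an element infinite over $K$.
\end{itemize}
The set $A$ is \emph{tame} over $K$ if all its finite tuples have definable types over $K$. An \emph{$S$-extension} of $K$ is a tame model $L\supseteq K$ with $\sig(L/K)\subseteq S$. We write $\cF^S(K)$ for the set of definable types $\tp(a/K)$ with $\sig(Ka/K)\subseteq S$, and $\cF^S_X(K)$ for those concentrating on $X$.
\end{definition}

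The class $\cF^S(K)$ is closed under pushforward by $K$-definable maps, and it contains the type of every finite tuple from an $S$-extension.

\begin{examples}\label{ex:classes}
In $\ACVF$ and $\RCVF$, the eight classes listed in \cite[Section~7.4]{CHY} are the classes $\cF^S$ for the following sets $S$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
(1)&(2)&(3)&(4)&(5)&(6)&(7)&(8)\\ \hline
\{\lr\}&\{\lr,\lz\}&\{\lr,\li\}&\Lambda&\emptyset&\{\lz\}&\{\li\}&\{\lz,\li\}
\end{array}
\]
Indeed, let $\tp(a/K)$ be definable. Omitting $\li$ says that $\VG(Ka)$ is bounded by $\VG(K)$. By Remark~\ref{rem:st}, omitting $\lz$ says that $\VG(K)$ is convex in $\VG(Ka)$. Omitting both says that the two groups are equal, that is, that the type is orthogonal to $\VG$. In all three theories, $\cF^\Lambda$ is the class of all definable types.
\end{examples}

\begin{lemma}\label{lem:tame}\
\begin{enumerate}[label=(\arabic*)]
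\item Isolated types are definable. If $A$ is tame over $K$ and $\tp(b/A)$ is definable, then $Ab$ is tame over $K$. In particular $\acl(A)$ is tame over $K$.
\item An $S$-extension of an $S$-extension of $K$ is an $S$-extension of $K$.
\item If $a$ is a tuple from $\VF$ and $\tp(a/K)$ is definable, then $K\langle a\rangle$ is tame over $K$. Each label in its signature is witnessed by the value or residue of an element of $K(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\chi(x)$ isolates a type, then $\exists x(\chi(x)\wedge\varphi(x,y))$ is a $\varphi$-definition for it. If $\tp(b/A)$ is definable, then a formula in $b$, $A$ and $y$ agrees, for $y$ in $K$, with a formula in $A$ and $y$. By tameness of $A$, the latter agrees on $K$ with a formula over $K$.

(2) Let $K\subseteq L\subseteq L'$ be the two extensions. Tameness follows from (1). If $\gamma\in\VG(L')$ is infinite over $K$, then either it is infinite over $L$, or some element of $\VG(L)$ lies above it and is infinite over $K$. The argument for $\lz$ is similar, and the case of $\lr$ is clear.

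(3) Tameness follows from (1). The value group of $K\langle a\rangle$ is torsion over that of $K(a)$, and positive multiples of infinite or infinitesimal values are of the same kind. The residue field of $K\langle a\rangle$ is algebraic over that of $K(a)$, and $\RF(K)$ is relatively algebraically closed in $\RF$.
\end{proof}

\subsection{A criterion for strict pro-definability}

Let $\Delta$ be a finite set of formulas $\varphi(x,y)$. The \emph{$\Delta$-part} of a type $p$ over $K$ is the tuple of sets $\{c\in K:\varphi(x,c)\in p\}$, for $\varphi\in\Delta$. We say that the $\Delta$-parts of $\cF^S_X$ \emph{form a definable family} if there are formulas $\theta(z)$ and $\psi_\varphi(y,z)$, over the parameters of $X$, with the following property. For every model $K$ containing those parameters, the $\Delta$-parts of the types in $\cF^S_X(K)$ are exactly the tuples $(\psi_\varphi(K,c))_{\varphi\in\Delta}$ with $c\in\theta(K)$. By the usual coding, a finite union of such families is again one.

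\begin{lemma}\label{lem:criterion}
If the $\Delta$-parts of $\cF^S_X$ form a definable family for every finite $\Delta$, then $\cF^S_X$ is strict pro-definable.
\end{lemma}

\begin{proof}
Let $C_\Delta$ be the interpretable set of codes of the members of the family. For $\Delta\subseteq\Delta'$, restriction is a definable surjection $C_{\Delta'}\to C_\Delta$. The natural map $\cF^S_X(K)\to\varprojlim C_\Delta(K)$ is injective, and we must show that it is onto.

A point of the limit gives a set $p$ of formulas that agrees, on each $\Delta$, with some type in $\cF^S_X(K)$. So $p$ is a complete definable type on $X$. Let $a$ realize it. A label in $\sig(Ka/K)$ is witnessed by an element $f(a,c)$, where $c\in K$ and $f$ is a $\emptyset$-definable function to $\RF$ or $\VG$. Whether this element is a witness depends only on the $\Delta$-part of $p$, where $\Delta$ consists of $f(x,y)=y'$ and, in the case of $\VG$, of $f(x,y)<y'$. So the label lies in $S$.
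\end{proof}

Thus the tuples of canonical parameters of the types in $\cF^S_X$ form a type-definable set whose finite projections are the sets $C_\Delta$. This is strict pro-definability as formulated in \cite[Definition~2.5.1]{CHY}. Since $K$ is arbitrary, the case of global types is included.

\section{Normal bases}\label{sec:normal}

\subsection{Normal tuples}

Let $\sigma=(\sigma_1,\dots,\sigma_{m-1})$ be a word in $\Lambda$, where $m\geqslant1$. Cut $\{1,\dots,m\}$ between $i$ and $i+1$ whenever $\sigma_i\neq\lr$. The resulting intervals are the \emph{blocks} of $\sigma$. The letter $q$ denotes a positive even integer.

\begin{definition}\label{def:normal}
A tuple $b=(b_1,\dots,b_m)$ from $P_q$ is \emph{$(\sigma,q)$-normal} over $K$ if the following hold, where $u_i=b_{i+1}/b_i$.
\begin{enumerate}[label=(N\arabic*)]
\item If $\sigma_i=\li$, then $v(u_i)$ is infinite over $K$.
\item If $\sigma_i=\lz$, then $v(u_i)$ is positive and infinitesimal over $K$.
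\item If $\sigma_i=\lr$, then $v(u_i)=0$. In $\RCVF$, moreover, $\res(u_i)$ is infinitesimal over $K$.
\item In $\ACVF$, for each block with first index $i$, the residues $\res(b_j/b_i)$, for $j$ in the block, are linearly independent over $\RF(K)$.
\end{enumerate}
\end{definition}

Fix a tuple $x$ of field variables. For $d\geqslant1$, let $\mu_d(x)$ be the column of all monomials in $x$ of degree at most $d$.

\begin{lemma}\label{lem:determine}
Let $\Delta$ be a finite set of formulas $\varphi(x,y)$. There are $d$ and $q$, and a formula $\varphi_\sigma$ for each $\varphi\in\Delta$ and each word $\sigma$, with the following property. If $b$ is $(\sigma,q)$-normal over a model $K$ and $\mu_d(a)=Rb$ for a matrix $R$ over $K$, then $\varphi_\sigma(y,R)$ is a $\varphi$-definition of $\tp(a/K)$.
\end{lemma}

\begin{proof}
Choose $d$ and $q$ such that each $\varphi\in\Delta$ is a Boolean combination of formulas $v(f)\leqslant v(g)$ and $P_n(f)$, where $n$ divides $q$ and $f,g$ have degree at most $d$ in $x$. If $\mu_d(a)=Rb$, then $f(a,y)=c\cdot b$, where the entries of $c$ are fixed polynomials in $y$ and $R$. So it suffices to express the conditions
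\[
v(c\cdot b)\leqslant v(c'\cdot b)\qquad\text{and}\qquad P_n(c\cdot b),\qquad\text{for } c,c'\in K^m,
\]
by formulas in $c,c'$ that depend only on $\sigma$ and $n$.

For $i<j$, the value $v(b_j/b_i)$ is infinite if $\li$ occurs among $\sigma_i,\dots,\sigma_{j-1}$. Otherwise it is positive infinitesimal if $\lz$ occurs, and zero if only $\lr$ occurs. Hence any comparison of $v(c_ib_i)$ with $v(c'_jb_j)$ is given by a formula of the required kind. For $c\neq0$, let $I$ be the set of indices at which $v(c_jb_j)$ is minimal, and let $i=\min I$. Then $i$ is determined by such comparisons. We claim that
\[
h=\frac{c\cdot b}{c_ib_i}\quad\text{is a unit and lies in }P_q.
\]
This suffices, since it gives $v(c\cdot b)=v(c_ib_i)$, and $P_n(c\cdot b)$ if and only if $P_n(c_i)$.

For $j\in I$ we have $v(b_j/b_i)=v(c_i/c_j)\in\VG(K)$, so $I$ lies in one block. Therefore
\[
\res(h)=1+\sum_{j\in I,\ j>i}\res(c_j/c_i)\res(b_j/b_i).
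\]
In $\ACVF$ this is non-zero by (N4). In $\RCVF$ it is positive by (N3). In $\PCF$ every letter is $\li$, so $i$ is the first index with $c_i\neq0$ and $v(h-1)>\VG(K)$. Then $h\in P_q$ by Hensel's lemma.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\lambda\in\Lambda$. There is $t\in\bigcap_qP_q$ such that
\begin{itemize}
\item if $\lambda=\li$, then $v(t)$ is infinite over $K$;
\item if $\lambda=\lz$, then $v(t)$ is positive and infinitesimal over $K$;
\item if $\lambda=\lr$, then $v(t)=0$ and $\res(t)$ is transcendental over $\RF(K)$, and infinitesimal in $\RCVF$.
\end{itemize}
For any such $t$, the model $K\langle t\rangle$ is a $\{\lambda\}$-extension of $K$.
\end{lemma}

\begin{proof}
Existence follows by compactness. For all $d$ and $q$, the tuple $\mu_d(t)=(1,t,\dots,t^d)$ is $((\lambda,\dots,\lambda),q)$-normal. So $\tp(t/K)$ is definable by Lemma~\ref{lem:determine}. By Fact~\ref{fact:val}(2), the field $K(t)$ has value group $\VG(K)$ if $\lambda=\lr$. Otherwise it has value group $\VG(K)+\Z v(t)$ and residue field $\RF(K)$. In each case it witnesses no label other than $\lambda$, and Lemma~\ref{lem:tame}(3) applies.
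\end{proof}

\subsection{Existence of normal bases}

\begin{theorem}\label{thm:basis}
Let $w$ be a non-zero finite tuple from $\VF$ with $\tp(w/K)\in\cF^S(K)$. For every $q$, the $K$-span of $w$ has a $(\sigma,q)$-normal basis for some word $\sigma$ in $S$.
\end{theorem}

\begin{proof}
We may assume that $w$ is linearly independent over $K$, of length $m$. Put $p=\tp(w/K)$.

\emph{Step 1: a separated basis.} Let $K^*\succcurlyeq K$ be a maximal immediate extension, and let $w^*$ realize the type over $K^*$ given by the definitions of $p$. Then $w^*$ is linearly independent over $K^*$. By Fact~\ref{fact:val}(1), $Bw^*$ is separated over $K^*$ for some $B\in\mathrm{GL}_m(K^*)$. Using the definitions of $p$, the existence of such a $B$ is a first-order statement with parameters in $K$. It therefore holds in $K$, and we obtain a separated basis $b$ of the span of $w$.

\emph{Step 2: rescaling.} Call $i$ and $j$ equivalent if $v(b_j/b_i)$ lies in the convex hull of $\VG(K)$. Fix one index $i$ in each class. By Remark~\ref{rem:st}, we may multiply each other $b_j$ of the class by an element of $K^\times$ so that $v(b_j/b_i)$ becomes zero or infinitesimal. Now reorder so that $v(b_1)\leqslant\dots\leqslant v(b_m)$. Each $v(u_i)$ is then zero, positive infinitesimal or infinite, and we let $\sigma_i$ be $\lr$, $\lz$ or $\li$ accordingly.

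The basis is still separated, so the linear independence in (N4) holds, in all three theories. In particular $\res(u_i)\notin\RF(K)$ when $\sigma_i=\lr$. Thus the element $u_i\in K(w)$ always witnesses $\sigma_i\in\sig(Kw/K)$, and $\sigma$ is a word in $S$.

\emph{Step 3: infinitesimal residues in $\RCVF$.} Permute a block $b_i,\dots,b_j$ so that $|b_i|$ is largest. For $i<l\leqslant j$, Remark~\ref{rem:st} gives $c_l\in\OO(K)$ such that $\res(b_l/b_i-c_l)$ is zero or infinitesimal. By linear independence it is not zero. Replace $b_l$ by $b_l-c_lb_i$. This preserves the values and the linear independence of the residues, and it makes each $\res(b_l/b_i)$ infinitesimal. Repeat with $b_{i+1},\dots,b_j$, and so on. The later changes only form $\OO(K)$-linear combinations of $b_{i+1},\dots,b_j$, so in the end (N3) holds.

\emph{Step 4: powers.} Multiply each $b_i$ by an element of $K^\times$ so that it lies in $P_q$. The factor can be taken to be $1$ in $\ACVF$ and $\pm1$ in $\RCVF$. In $\PCF$ only (N1) is relevant, and no factor from $K^\times$ affects it.
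\end{proof}

\subsection{Normal points of definable sets}

\begin{theorem}\label{thm:points}
Fix $q$, a word $\sigma$ in $S$ of length $m-1$, and a $\emptyset$-definable family $(Y_z)$ of subsets of $\VF^m$. There is a formula $\theta(z)$ such that, for every model $K$ and every $z$ in $K$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $Y_z$ contains a tuple that is $(\sigma,q)$-normal over $K$;
\item $K\models\theta(z)$;
\item $Y_z$ contains such a tuple which lies in an $S$-extension of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is trivial. Let $\xi$ range over tuples consisting of $\omega,\varepsilon\in\VG_{>0}$ and, in $\RCVF$, of $\eta\in\RF_{>0}$. Let $Y_z(\xi)$ be the set of $b\in Y_z\cap(P_q)^m$ such that
\[
\begin{array}{ll}
v(u_i)>\omega&\text{if }\sigma_i=\li,\\
0<v(u_i)<\varepsilon&\text{if }\sigma_i=\lz,\\
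v(u_i)=0\text{ and, in $\RCVF$, }\res(u_i)<\eta&\text{if }\sigma_i=\lr.
\end{array}
\]
A tuple as in (1) lies in $Y_z(\xi)$ for every $\xi$ in $K$.

Apply Lemma~\ref{lem:basic} once for each label in $S$. By Lemma~\ref{lem:tame}(2), this gives an $S$-extension $L$ of $K$. It contains a tuple $\xi^*$ in which, over $K$, $\omega$ is infinite if $\li\in S$, $\varepsilon$ is infinitesimal if $\lz\in S$, and $\eta$ is infinitesimal if $\lr\in S$. Every point of $Y_z(\xi^*)$ satisfies (N1)--(N3) over $K$.

\emph{The cases of $\RCVF$ and $\PCF$.} Let $\theta(z)$ say that $Y_z(\xi)\neq\emptyset$ for all $\xi$. Then (1) implies (2), as $K\preccurlyeq\cU$. If (2) holds, then $L\models\theta(z)$. So $Y_z(\xi^*)$ has a point in $L$, which gives (3).

\emph{The case of $\ACVF$.} Define $\rho\colon Y_z(\xi)\to\RF^m$ by $\rho(b)_j=\res(b_j/b_i)$, where $i$ is the first index of the block of $j$. Let $Z_z(\xi)$ be its image. A \emph{block hyperplane} is the kernel of a non-zero linear form on $\RF^m$ that involves the coordinates of only one block. Condition (N4) says that $\rho(b)$ lies on no block hyperplane defined over $\RF(K)$.

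By Fact~\ref{fact:qe}(3) and compactness, the sets $Z_z(\xi)$ are constructible, given by boundedly many polynomials of bounded degree. By B\'ezout's inequality, there is $\ell\geqslant1$ such that each of their Zariski closures has at most $\ell$ irreducible components. Let $\theta(z)$ say:
\[
\text{for all $\xi$, the set $Z_z(\xi)$ is not contained in a union of $\ell$ block hyperplanes.}
\]
If $b$ is as in (1), then $\rho(b)$ verifies this for all $\xi$ and all hyperplanes defined over $K$. So (2) holds.

Assume (2), so that $L\models\theta(z)$. If $\lr\notin S$, all blocks are singletons and (N4) is automatic. Any point of $Y_z(\xi^*)$ in $L$ then gives (3). Suppose that $\lr\in S$. By the choice of $\ell$, some irreducible component $W$ of the closure of $Z_z(\xi^*)$ is contained in no block hyperplane. Applying Lemma~\ref{lem:basic} $m$ times over $L$ with $\lambda=\lr$, we obtain an $S$-extension $L'$ of $K$ such that $\RF(L')$ has transcendence degree $m$ over $\RF(L)$. So $\RF(L')^m$ contains a generic point $\alpha$ of $W$ over $\RF(L)$. This point lies in $Z_z(\xi^*)$, and on no block hyperplane defined over $\RF(L)$. As $L'$ is a model, $\alpha=\rho(b)$ for some $b\in Y_z(\xi^*)$ with coordinates in $L'$. This tuple gives (3).
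\end{proof}

\section{Strict pro-definability of spaces of definable types}\label{sec:strict}

\subsection{The valued field sort}\label{sec:field}

\begin{theorem}\label{thm:field}
Let $X\subseteq\VF^n$ be definable. For every $S$ and every finite $\Delta$, the $\Delta$-parts of $\cF^S_X$ form a definable family. Hence $\cF^S_X$ is strict pro-definable.
\end{theorem}

\begin{proof}
Take $d$, $q$ and the formulas $\varphi_\sigma$ from Lemma~\ref{lem:determine}, and let $N$ be the length of $\mu_d$. For $1\leqslant m\leqslant N$ and an $N\times m$ matrix $R$, put
\[
Y_R=\{b\in\VF^m: Rb\in\mu_d(X)\}.
\]
For each of the finitely many words $\sigma$ in $S$ of length less than $N$, let $\theta_\sigma(R)$ be the formula given by Theorem~\ref{thm:points} for this family, with $m=|\sigma|+1$. We suppress the parameters of $X$. We claim that the $\Delta$-parts of the types in $\cF^S_X(K)$ are exactly the tuples
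\begin{equation}\label{eq:family}\tag{$*$}
\big(\varphi_\sigma(K,R)\big)_{\varphi\in\Delta},\qquad\text{where }K\models\theta_\sigma(R).
\end{equation}

Let $\tp(a/K)\in\cF^S_X(K)$. By Theorem~\ref{thm:basis}, the span of $\mu_d(a)$ has a $(\sigma,q)$-normal basis $b$, with $\sigma$ one of our words. Write $\mu_d(a)=Rb$ with $R$ over $K$. Then $b\in Y_R$, so $\theta_\sigma(R)$ holds. By Lemma~\ref{lem:determine}, the $\Delta$-part of $\tp(a/K)$ is \eqref{eq:family}.

Conversely, suppose that $K\models\theta_\sigma(R)$. Then $Y_R$ contains a $(\sigma,q)$-normal tuple $b$ lying in an $S$-extension $L$, and $Rb=\mu_d(a)$ for some $a\in X$. Since $a$ is a subtuple of $Rb$, it lies in $L$. So $\tp(a/K)\in\cF^S_X(K)$, and by Lemma~\ref{lem:determine} its $\Delta$-part is \eqref{eq:family}.

The last assertion follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
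Using affine charts, we view a variety or a semi-algebraic set as a definable subset of some $\VF^n$. By Examples~\ref{ex:classes}, part (1) is Theorem~\ref{thm:field} for $S=\{\lr,\lz\}$, part (2) is the case $S=\{\lr\}$, and parts (3) and (4) are the case $S=\Lambda$.
\end{proof}

The case $S=\{\lr\}$ of $\ACVF$ is the theorem of Hrushovski and Loeser on $\widehat V$.

\subsection{The other sorts}\label{sec:sorts}

We reduce the general case to Theorem~\ref{thm:field} by lifting types to the valued field.

\begin{lemma}\label{lem:lift3}
Let $e$ be a finite tuple from $\VF$, $\RF$ and $\VG$ with $\tp(e/K)\in\cF^S(K)$. Then $e$ lies in an $S$-extension of $K$.
\end{lemma}

\begin{proof}
Let $a$ be the part of $e$ in $\VF$, and put $E=K(a)$. Let $\alpha$ be a maximal subtuple of $e$ in $\RF$ that is algebraically independent over the residue field of $E$. Let $\gamma$ be a maximal subtuple in $\VG$ that is $\Q$-linearly independent modulo the value group of $E$. Choose $s$ and $t$ with $\res(s)=\alpha$ and $v(t)=\gamma$, and put $L=K\langle a,s,t\rangle$. Then $e$ is algebraic over the model $L$, so it lies in $L$. By Fact~\ref{fact:val}(2), the value group and residue field of $E(s,t)$ lie in $\dcl(Ke)$. By Lemma~\ref{lem:tame}(3), it remains to show that $\tp(a,s,t/K)$ is definable.

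Consider a polynomial $f=\sum f_{ij}s^it^j$, where the $f_{ij}$ are polynomials in $a$ and $y$, and $y$ ranges over $K$. By Fact~\ref{fact:val}(2), $v(f)=\min(v(f_{ij})+j\cdot\gamma)$, which is a definable function of $(e,y)$. Suppose that $f\neq0$ and that the minimum is attained at $(i,j)$. By the independence of $\gamma$, it is attained for no other $j$. Hence $h=f/(f_{ij}t^j)$ is a unit with
\[
\res(h)=\sum_{i'}\res(f_{i'j}/f_{ij})\,\alpha^{i'}.
\]
In $\RCVF$, this expresses the sign of $h$ in terms of $(e,y)$. In $\PCF$ the tuple $s$ is empty, and either $h=1$ or $v(h-1)$ is positive and outside the value group of $E$. In the latter case $v(h-1)$ exceeds all integers, so in both cases $h\in P_n$ for every $n$. Finally, the coset $t^jP_n$ is represented in $K$.

It follows that each condition $v(f)\leqslant v(g)$ or $P_n(f)$ is equivalent, for $y$ in $K$, to a formula over $K$ in $(e,y)$. As $\tp(e/K)$ is definable, we conclude by Fact~\ref{fact:qe}(1).
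\end{proof}

For imaginaries in $\ACVF$ we use the description of definable subsets of the line. Points count as closed balls of radius $\infty$, and $\VF$ counts as an open ball of radius $-\infty$.

\begin{fact}[Holly \cite{Holly}]\label{fact:holly}
In $\ACVF$, let $A=\acl(A)$. Every $A$-definable subset of $\VF$ is a finite union of sets $B\setminus(H_1\cup\dots\cup H_l)$, where $B$ is an $A$-definable ball and the $H_i$ are $A$-definable proper subballs of $B$.
\end{fact}

\begin{lemma}\label{lem:ball}
In $\ACVF$, let $A=\acl(A)$ contain a model, and let $D\subseteq\VF$ be non-empty and $A$-definable. There is $b\in D$ such that $\tp(b/A)$ is definable and $\VG(Ab)=\VG(A)$.
\end{lemma}

\begin{proof}
We may assume that $D=B\setminus(H_1\cup\dots\cup H_l)$ as in Fact~\ref{fact:holly}, and that $B$ is not a point. Note that $\VG(A)$ is divisible and non-trivial.

\emph{Case 1: $B$ is open and has no $A$-definable proper subball.} Then $D=B$, and by Fact~\ref{fact:holly} it isolates a complete type over $A$. This type is definable. If $f$ is an $A$-definable function to $\VG$, then $f(B)$ has no proper non-empty $A$-definable subset. By o-minimality it meets $\VG(A)$, so it is a single point of $\VG(A)$. Thus any $b\in B$ will do.

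\emph{Case 2: otherwise.} There is an $A$-definable closed ball $B'\subseteq B$, not a point, that is contained in no $H_i$. Indeed, if $B$ is closed, take $B'=B$. If $B$ is open, let $H$ be an $A$-definable proper subball. Choose $\delta\in\VG(A)$ greater than the radius of $B$ and less than the radii of $H$ and of all the $H_i$. Take for $B'$ the closed ball of radius $\delta$ containing $H$.

Let $p$ be the global type saying that $x$ lies in $B'$ and in no proper subball of $B'$. It is complete by Fact~\ref{fact:holly}, is $A$-invariant, and concentrates on $D$. Over any model containing $A$, it is an affine image of the type of Lemma~\ref{lem:basic} for $\lambda=\lr$. So $p$ is definable, hence $A$-definable, and every $A$-definable function to $\VG$ is constant on $p$. By invariance, the constant lies in $\VG(A)$. Thus any realization $b$ of $p|A$ will do.
\end{proof}

\begin{theorem}\label{thm:all}
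The space $\cF^S_X$ is strict pro-definable in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $X$ is a definable subset of a product of the sorts $\VF$, $\RF$ and $\VG$;
\item $T$ is a completion of $\ACVF$, $\lr\in S$, and $X$ is any interpretable set.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $X'\subseteq\VF^n$ and a surjection $\pi\colon X'\to X$, both definable over the parameters of $X$. We show that $\pi_*\colon\cF^S_{X'}(K)\to\cF^S_X(K)$ is onto. Let $\tp(e/K)\in\cF^S_X(K)$.

In case (1), the tuple $e$ lies in an $S$-extension $L$ by Lemma~\ref{lem:lift3}. As $L$ is a model, it contains a point of $\pi^{-1}(e)$.

In case (2), we choose $a\in\pi^{-1}(e)$ one coordinate at a time. Put $A_0=\acl(Ke)$. Given $a_1,\dots,a_{i-1}$, apply Lemma~\ref{lem:ball} over $A_{i-1}$ to the set of $i$th coordinates of the points of $\pi^{-1}(e)$ that begin with $a_1,\dots,a_{i-1}$. Call the resulting element $a_i$, and put $A_i=\acl(A_{i-1}a_i)$. By Lemma~\ref{lem:tame}(1), $A_n$ is tame over $K$. Algebraic closure adds nothing to the ordered set $\VG$, so $\VG(A_n)=\VG(Ke)$. Since $\lr\in S$, it follows that $\tp(a/K)\in\cF^S_{X'}(K)$.

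Hence the $\Delta$-parts of $\cF^S_X$ are the $\Delta'$-parts of $\cF^S_{X'}$, where $\Delta'$ consists of the formulas $\varphi(\pi(x'),y)$ for $\varphi\in\Delta$. (The parameters of $\pi$ are treated as further variables and then specialized.) These form a definable family by Theorem~\ref{thm:field}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

By Examples~\ref{ex:classes}, part (1) covers all eight classes of \cite[Theorems~7.4.3 and~7.4.6]{CHY} on definable sets, as well as \cite[Theorem~7.4.8]{CHY}. For interpretable sets in $\ACVF$, \cite[Theorem~7.4.3]{CHY} concerns the classes (1)--(5). The first four are covered by part (2). The fifth is the class of realized types, and its space is $X$ itself.

\section{Relation with previous work and concluding remarks}\label{sec:final}

\subsection{Sources of the argument}

Separated bases were introduced by Baur \cite{Baur}. Using them to compute definitions of types, as in Lemma~\ref{lem:determine}, goes back to Delon \cite{Delon}; see also \cite{CD,CY}. Hrushovski \cite{Hru} and Johnson \cite{Joh} analyse a definable type through the valuations it induces on polynomials of bounded degree. Step~1 of Theorem~\ref{thm:basis} is a known transfer argument, given in \cite[Section~6.2]{CHY}, and Step~2 refines the normalization of valuation bases in \cite{BCK}. Lemma~\ref{lem:criterion} adapts the coding of types in \cite[Lemma~2.5.1]{HL} and \cite{CY}.

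The closest earlier work is \cite{AJ}, which treats the theory of $\Q_p$. In that theory our normal bases are, up to order and scaling, the splitting bases of \cite{AJ}, and the sets $Y_z(\xi)$ are analogous to their $\Gamma$-families. New residues and infinitesimal values do not arise there. What we add is a normal form that accommodates both, together with Theorem~\ref{thm:points}, which keeps control of the signature.

The bound on irreducible components in Theorem~\ref{thm:points} is an instance of the failure of the finite cover property in algebraically closed fields. Finiteness properties of the residue field also underlie the strictness proofs in \cite{HL} and \cite{CHY}. Lifting definable types along surjections appears in \cite[Lemma~4.2.6]{HL}, in Johnson's note \cite{JohNote} and in \cite[Section~7.3]{CHY}. Lemma~\ref{lem:ball} is a variation on those arguments and on the analysis of balls in \cite{HHM1}.

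\subsection{Scope and a question}

Theorem~\ref{thm:field} also reproves the uniform definability of definable types in the field sort, established for these theories in \cite{CY}. On the other hand, our method says nothing about the theories of pairs studied in \cite{CHY}, or about the Ax--Kochen--Ershov principle proved there. We have not treated interpretable sets in $\RCVF$ and $\PCF$; for these see \cite[Remark~7.4.7]{CHY} and \cite{AJ}.

The hypothesis $\lr\in S$ in Theorem~\ref{thm:all}(2) is needed in our proof because Case~2 of Lemma~\ref{lem:ball} may add a residue.

\begin{question}
Can the points in Lemma~\ref{lem:ball} be chosen, by an equally elementary argument, so as to lift types in $\cF^S$ from interpretable sets when $\lr\notin S$?
\end{question}

\end{document}
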